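# Extremal Type II ℤ₂ₖ-codes of lengths 72, 80 and 88

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Type II $\mathbb Z_{2k}$-code is a self-dual code whose Euclidean weights are divisible by $4k$. For length $n\le136$ its minimum Euclidean weight is at most $4k\lfloor n/24\rfloor+4k$. The code is *extremal* if equality holds.

**Previous results.** Extremal codes exist for every $k$ in length 24 (Chapman [Ch], Gulliver–Harada [GH]) and in lengths 32, 40, 48, 56 and 64 (Harada–Miezaki [HM]). In length 72, Harada and Miezaki obtained every even $k\ge4$ and asked about odd $k$. I know of no odd $k$ settled since, and the case $k=1$ is still open [X]. Later constructions such as [Ha] concern lengths at most 64.

Binary extremal codes of lengths 80 and 88 are classical. In length 80 the case $4\mid k$ is implicit in the work of Bachoc and Nebe [BN]. Extremal lattices of dimension 88 were found only recently, by Sakamoto [Sa].

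**Theorem.** *An extremal Type II $\mathbb Z_{2k}$-code of length $n$ exists in each of the following cases.*

- **(A)** *$n=80$ and $k\ge4$.*
- **(B)** *$n=72$, and $k$ is composite or $k>800$.*
- **(C)** *$n=88$, and either $k>506$, or $k\ge47$ and $11\nmid k$.*

Part (A) covers every $k$ that an extremal lattice can give. Part (B) answers the question of [HM] for all but finitely many $k$. The cases $k\le3$, the primes below 800 in length 72, and the remaining small $k$ in length 88 are not settled here. Part (C) uses the preprint [Sa]. Apart from the cited results, no computer calculation is needed.

**Reduction to frames.** A *$2k$-frame* of an $n$-dimensional lattice is a set of $n$ orthogonal vectors of norm $2k$. We use two known facts.

- For $n=72,80,88$ and $k\ge4$, an extremal code exists if and only if some even unimodular lattice of minimum 8 has a $2k$-frame [HM, Lemma 2.1].
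- In dimensions divisible by 4, a lattice with a $2k$-frame has a $2km$-frame for every $m\ge1$ [Ch, Lemma 5.1].

Put $N(x)=(x,x)/2$. A *$k$-similitude* is a linear map that multiplies $N$ by $k$. Throughout, $E=E_8$. Since $E$ has a 2-frame, a $k$-similitude $E^{n/8}\to L$ gives a $2k$-frame of $L$.

We write $R=\mathbb Z[\alpha]$, where $\alpha^2-\alpha+2=0$, and put $\beta=\bar\alpha=1-\alpha$ and $\theta=2\alpha-1=\sqrt{-7}$.

The method is to look for frames with dihedral symmetry, which reduces the problem to norm equations linked by congruences. For length 80 we solve these explicitly. For lengths 72 and 88 we count solutions with Hecke operators. This is in the spirit of the asymptotic results of [Che], but passing to quaternion algebras keeps the constants small.

## 2. Length 80

### 2.1. Similitudes of $E$

Use the standard coordinates on $E=D_8^+$. Give $E$ the multiplication of Coxeter's integral octonions [Co], with identity $1=(\frac12^8)$. Identify $x\in E$ with left multiplication by $x$. *All products below are products of operators.*

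Then $x^*x=N(x)$ and $x+x^*=(x,1)$, and orthogonal vectors of $1^\perp$ anticommute. For any operator $a$ we write $N(a)=k$ if $a^*a=k$. Put
$$\alpha=(2,0^7),\qquad \omega=(1,1,0^6),\qquad i=(1,-1,0^6),\qquad \rho=2\omega-1 .$$
This makes $E$ an $R$-module. We have $\alpha=\omega+i$, $\omega^2=\omega-1$, $i^2=-1$ and $i\omega=\bar\omega i$. Also $N(u+vi)=N(u)+N(v)$ for $u,v\in\mathbb Z[\omega]$.

The orthogonal complement of $R$ in $E$ is the root lattice $A_6$ on the last seven coordinates. For $j\in A_6$ and $r,r'\in R$,
$$j^*=-j,\qquad jr=\bar rj,\qquad N(r+r'j)=N(r)+N(r')N(j).$$
By a classical theorem of Liouville, $N$ takes every non-negative integer value on $A_2\perp A_2$, hence also on $A_6$.

**Lemma 1.** *Let $k\ge13$ be prime, and let $c\in R$ satisfy $N(c)\equiv k\pmod5$. Then some $y\in E$ has $N(y)=k$ and $y\equiv c\pmod 5$.*

*Proof.* Let $v$ be zero or, up to sign, one of
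$$1,\quad (\tfrac12^4,-\tfrac12^4),\quad (-\tfrac12^2,\tfrac12^6),\quad \omega,\quad i.$$
For these five vectors, $((1,v),(\alpha,v))$ equals $(2,1),(0,1),(1,-1),(1,2),(0,2)$. Up to sign and conjugation, the nonzero classes of $R/5R$ are the eight below. For each we list five values of $N(c+5v)=N(c)+5(c,v)+25N(v)$.

| $c$ | values | $c$ | values |
|---|---|---|---|
| $1$ | 1, 16, 21, 31, 36 | $1+2\alpha$ | 11, 16, 26, 31, 46 |
| $\alpha$ | 2, 17, 22, 32, 37 | $\theta$ | 7, 12, 17, 22, 52 |
| $2\alpha$ | 8, 13, 23, 43, 53 | $2+\alpha$ | 8, 13, 23, 28, 43 |
| $2$ | 4, 9, 19, 39, 49 | $1+\alpha$ | 4, 14, 19, 24, 34 |

By inspection, $k=N(c+5v)+25m$ for a listed value and some $m\ge0$. Each $v$ has two disjoint triples of equal entries among its last seven coordinates. So some $A_2\perp A_2$ is orthogonal to $1,\alpha,v$. Choose $v'$ in it with $N(v')=m$, and put $y=c+5v+5v'$. ∎

### 2.2. The lattice

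The construction follows Bachoc and Nebe [BN]. We prove extremality directly, so no identification with their lattice is needed.

Index ten coordinates by the edges of $K_5$. Let $B$ be the binary code spanned by the cuts and the all-ones word $\mathbf 1$. Both $B$ and $B^\perp$ have dimension 5 and weights $0,4,6,10$. The words of weight 4 in $B$ are the stars and the disjoint unions of a triangle and an edge. Those in $B^\perp$ are the 4-cycles. Hence $B\cap B^\perp=\{0,\mathbf 1\}$.

Let $\tilde L$ be the set of $x\in E^{10}$ such that

- (a) $x=(w,\dots,w)+\alpha y$ for some $w\in E$ and some $y$ with $y\bmod\alpha\in B\otimes E/\alpha E$;
- (b) $x\bmod\beta\in B^\perp\otimes E/\beta E$, and $\sum x_P\in\beta^2E$.

**Proposition 2.** *The lattice $L=\frac12\tilde L$ is even unimodular of minimum 8.*

*Proof.* The module $E/4E$ is the direct sum of $\beta^2E/4E$ and $\alpha^2E/4E$. These summands are dual to each other, and $N\equiv0\pmod 4$ on each. Conditions (a) and (b) tensor them with the $\mathbb Z_4$-code $\langle\mathbf 1\rangle+2B$ and its dual, respectively. So $L$ is even unimodular.

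It remains to exclude nonzero $x\in\tilde L$ with $\sum N(x_P)\le12$. We use the following fact, which comes from writing $e=\alpha e+\beta e$:

(∗) $N(e)\bmod2$ is a bilinear function of $e\bmod\alpha$ and $e\bmod\beta$.

*Case 1: $x=\alpha y$.* Then $\sum N(y_P)\le6$. Let $S$ be the support of $y\bmod\alpha\in B\otimes E/\alpha E$, and let $S'$ be that of $y\bmod\beta\in B^\perp\otimes E/\beta E$.

If both are empty, $y$ has a single nonzero coordinate. It lies in $\alpha\beta^2E$ by (b), so it has $N\ge8$, a contradiction.

Otherwise, each nonempty support has size 4 or at least 6, and $6\ge|S\cap S'|+2|S\triangle S'|$. This forces $S=S'$, of size 4 or 6. Size 4 gives $\mathbf 1_S\in B\cap B^\perp$, which is impossible.

For size 6, the nonzero $y_P$ are six roots. If one of the two reductions is constant on $S$, then $\mathbf 1_S$ lies in one of the codes, and by (∗) also in the other. If neither is constant, each code has a 2-dimensional subcode vanishing on the other four coordinates. By duality, the word supported on those four coordinates then lies in both codes. Both conclusions are impossible.

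*Case 2: $w\notin\alpha E$.* All $x_P$ are nonzero, so at least eight are roots. By (∗), the parities of the $N(x_P)$ form a word of $B^\perp$. Hence nine coordinates are roots, and the last one, $x_\infty$, has $N=3$. Put
$$u_P=x_P\bmod\beta E,\qquad v_P=\alpha^{-1}(x_P-w)\bmod(\alpha E+\mathbb Zw).$$
For two of the nine roots, $u_P=u_Q$ means $x_P-x_Q\in2E$, and $v_P=v_Q$ means $x_P\mp x_Q\in\alpha^2E$. Each is equivalent to $x_P=\pm x_Q$. So $u$ and $v$ have the same fibres on these nine coordinates. They are not injective, since $v$ takes at most eight values.

Name the vertices $0,1,2,a,b$, with $\infty=ab$. Label the other edges by $\mathbb F_3^2$: the edge $(m,0)$ is opposite to $m$ in the triangle $012$, while $(m,1)=ma$ and $(m,-1)=mb$. Rectangles are words of $B^\perp$, so $v$ sums to zero on them. The crosses $\{P\pm(1,0),P\pm(0,1)\}$ are words of $B$, so $u$ sums to zero on them.

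We claim that $u$ and $v$ are constant on $\mathbb F_3^2$. The map $(m,n)\mapsto(m+n,m-n)$ interchanges rectangles and crosses. So, after a change of coordinates and possibly an exchange of $u$ and $v$, we may assume $v_{(0,1)}=v_{(0,-1)}$. Now argue in turn, transferring each equality between $u$ and $v$:

1. Rectangles give equal values at $(m,1)$ and $(m,-1)$ for all $m$.
2. The crosses centred at $(m,0)$ show that the value at $(m,0)$ is independent of $m$.
3. Rectangles show that the value at every $(m,n)$ is independent of $m$.
4. The cross centred at $(0,1)$ proves the claim.

Thus all nine roots equal $\pm e$ for one root $e$. Summing over a star and over a 4-cycle through $\infty$ gives $x_\infty\mp e\in\alpha^2\beta E$. But $0<N(x_\infty\mp e)\le(\sqrt3+1)^2<8$, a contradiction. ∎

### 2.3. A criterion for frames

**Proposition 3.** *Let $a,b,c,d,y,w\in\operatorname{End}(E)$ be similitudes satisfying*
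$$N(a)+5N(b)=N(c)+5N(d)=3k,\qquad a^*d=b^*c,\qquad a\equiv\theta b,\quad d\equiv\theta c\pmod3,\tag{1}$$
$$N(y)=N(w)=k,\qquad y\equiv\alpha a,\quad w\equiv\alpha c\pmod5.\tag{2}$$
*Then $L$ has a $2k$-frame.*

*Proof.* Take $\mathbb Z/5$ as the vertex set. Split the edges into the two blocks $\{m-1,m+1\}$ and $\{m-2,m+2\}$, with $m\in\mathbb Z/5$. This identifies $E^{10}$ with $(E\otimes\mathbb Z[t])^2$, where $t^5=1$. Put $s_1=t+t^4$, $s_2=t^2+t^3$ and $\nu=1+s_1+s_2$. Then $(s_1,s_2)$ is a star and $(s_2,s_1)$ is a 4-cycle.

Let $\eta,\eta'$ be the values of $s_1,s_2$ at $t=\zeta_5$. They satisfy
$$\eta\eta'=-1,\qquad\eta^2+\eta'^2=3,\qquad\eta\equiv\eta'\equiv2\pmod{\sqrt5},\qquad\eta^2\equiv\sqrt5\pmod3.$$
Evaluation at $1$ and $\zeta_5$ identifies $\mathbb Z[s_1]$ with the ring of pairs in $\mathbb Z\times\mathbb Z[\eta]$ that are congruent modulo $\sqrt5$.

Define a $2\times2$ matrix $\Phi$ over $\operatorname{End}(E)\otimes\mathbb Q[s_1]$ by giving the values of its columns:
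$$\tfrac13\big(2X(\eta,\eta')+\alpha^2Y(\eta',-\eta)\big)\ \text{ at }\zeta_5,\qquad-\beta X_0(1,1)-\alpha Y_0(1,-1)\ \text{ at }1.$$
Here $(X,Y,X_0,Y_0)$ is $(a,\sqrt5\,b,y,0)$ for the first column and $(-\sqrt5\,d,c,0,w)$ for the second.

By (1), $\theta Y\equiv\sqrt5X\pmod3$. Since $\alpha^2\equiv-\theta\pmod 3$, the values at $\zeta_5$ are integral. Modulo $\sqrt5$ they equal $-2X(1,1)-\alpha^2Y(1,-1)$, which agrees with the values at 1 by (2). So $\Phi$ maps $E^{10}$ into itself.

Membership in $\tilde L$ is a 2-adic condition, and $\mathbb Z_2[t]=\mathbb Z_2\times\mathbb Z_2[\zeta_5]$. The image of $\Phi$ lies in the $\mathbb Z_2[t]$-span of the vectors
$$2(s_1,s_2)e,\qquad\alpha^2(s_2,-s_1)e,\qquad\beta(\nu,\nu)e,\qquad\alpha(\nu,-\nu)e\qquad(e\in E).$$
Each of these satisfies (a) and (b). So the image lies in $\tilde L$.

Finally, the inner product of two columns is $\frac43(X^*X'+Y^*Y')$ at $\zeta_5$ and $4(X_0^*X_0'+Y_0^*Y_0')$ at 1. Hence $\Phi^*\Phi=4k$, and $\frac12\Phi:E^{10}\to L$ is a $k$-similitude. ∎

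### 2.4. Proof of (A)

Every $k\ge4$ is divisible by 4, 6, 9 or a prime $p\ge5$. It suffices to solve (1) and (2) for these values. The small cases are as follows, where $j\in A_6$ is a root.

| $k$ | $a$ | $b$ | $c$ | $d$ | $y$ | $w$ |
|---|---|---|---|---|---|---|
| 4 | $\alpha$ | $\beta$ | $\beta$ | $\alpha$ | $\alpha^2$ | $2$ |
| 5 | $\rho+(3\omega-1)i$ | 1 | $-a$ | 1 | $1-\omega-2i$ | $-y$ |
| 6 | $\rho i$ | $\rho$ | $\rho i$ | $-\rho$ | $\alpha a$ | $\alpha a$ |
| 7 | $\rho-(1+3\omega)i$ | 1 | $-a$ | 1 | $2-2\omega-(1+\omega)i$ | $-y$ |
| 9 | $-\alpha^2+3\beta j$ | 1 | $a^*$ | 1 | $-\alpha^3+j$ | $-2\beta-j$ |
| 11 | $-2\theta$ | 1 | $-a$ | 1 | $3-2\alpha$ | $-y$ |

To check the table, use $\theta=\rho+2i$. For $k=5,7,9,11$, the product $\alpha a$ is respectively
$$4\omega-4-2i,\qquad2-2\omega+(4-6\omega)i,\qquad-\alpha^3+6j,\qquad8-2\alpha.$$

Now let $k\ge13$ be prime. It suffices to solve (1) with $a\in R$ and $c=\bar a$. Indeed, then $N(\alpha a)=N(\alpha c)\equiv6k\equiv k\pmod5$, and Lemma 1 supplies $y$ and $w$.

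For $k=31$, take $a=5+3\alpha$, $b=\theta$ and $d=-\theta$. For the other primes we use the following pairs, each of which satisfies $a\equiv\theta b_0\pmod3$ and $N(a)+5N(b_0)=3k_0$.

| $k_0$ | 7 | 8 | 13 | 17 | 19 | 29 | 41 | 61 |
|---|---|---|---|---|---|---|---|---|
| $a$ | $1$ | $-2$ | $2$ | $-4$ | $\alpha$ | $4\alpha$ | $-2\alpha$ | $-8\alpha$ |
| $b_0$ | $\alpha^2$ | $\alpha^2$ | $\theta$ | $\theta$ | $1+2\alpha$ | $1+2\alpha$ | $2\alpha-5$ | $1+2\alpha$ |

In each case $a\in\mathbb Zu$, with $u=1$ or $u=\alpha$. For any $j\in A_6$, put
$$b=b_0+3\bar uj,\qquad d=\bar b_0-3uj.$$
Since $\bar au=\bar ua$, we have $a^*d=b^*c$. So (1) holds with $k=k_0+15N(u)N(j)$.

As $N(j)$ is arbitrary, we obtain $\{7,8,13,17\}+15\mathbb Z_{\ge0}$ and $\{19,29,41,61\}+30\mathbb Z_{\ge0}$. These sets contain every prime $k\ge13$ other than 31. This proves (A). ∎

## 3. A counting lemma

See [Vo] for standard facts on quaternion orders. Let $K$ be a totally real field of degree $d$. Let $D$ be a totally definite quaternion algebra over $K$ that is unramified at all finite places, and let $\mathcal O$ be a maximal order.

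A *normed ideal* is a locally free right $\mathcal O$-module $I$ of rank one with a totally positive quadratic form $N$, such that $N(xb)=N(x)\operatorname{nr}(b)$ and $N(I)$ generates $\mathcal O_K$. Let $U_I$ be its automorphism group.

Fix an ideal $\mathfrak n$ and a totally positive $\kappa\in\mathcal O_K$ prime to $\mathfrak n$. Let $U(\mathfrak n)$ be the group of norm-one units of $\mathcal O$ congruent to 1 modulo $\mathfrak n$. Let $\tau$ be the number of ideal divisors of $\kappa$, and put
$$\sigma=\sum_{\mathfrak d\mid\kappa}\mathbf N\mathfrak d,\qquad\lambda=\tau\,(\mathbf N\kappa)^{1/2},\qquad\mu=2^{-d}|\zeta_K(-1)|\cdot|SL_2(\mathcal O_K/\mathfrak n)|.$$

**Lemma 4.** *For $g\in I/\mathfrak nI$ with $N(g)\equiv\kappa$, let $A(g)$ be the number of $x\in I$ with $N(x)=\kappa$ and $x\equiv g$. Then*
$$\sum_g\big(A(g)-\sigma/\mu\big)^2\le|U_I|\,|U(\mathfrak n)|\,\lambda^2.$$

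*Proof.* Consider triples $(I,N,g)$, where $g$ generates $I/\mathfrak nI$. The classes of triples with $N(g)=\nu$ form a finite set $\mathcal X_\nu$. Weight each class by $1/|\mathrm{Aut}|$. The total weight is $\mu$, by Eichler's mass formula.

Define $(Tf)(I,N,g)=\sum f(I',N/\kappa,g)$, summed over the $\sigma$ submodules $I'\subset I$ whose norms generate $\kappa\mathcal O_K$. This Hecke operator maps functions on $\mathcal X_1$ to functions on $\mathcal X_\kappa$. We claim that it has norm at most $\lambda$ on functions of mean zero.

By Chevalley's theorem [Cv], there is an ideal $\mathfrak m$ prime to $\kappa$ such that every unit $\equiv1\pmod{\mathfrak m}$ is the square of a unit $\equiv1\pmod{\mathfrak n}$. Put
$$V=\{u\in\hat{\mathcal O}^\times:\ u\equiv1\bmod\mathfrak n,\ \operatorname{nr}u\equiv1\bmod\mathfrak m\}.$$
Then the fibres of the reduced norm on $D^\times\backslash\hat D^\times/V$ are copies of the $\mathcal X_\nu$. Functions of mean zero on every fibre are orthogonal to the one-dimensional automorphic representations. By Jacquet–Langlands, they correspond to Hilbert cusp forms of parallel weight 2. These satisfy the Ramanujan bound $|a_{\mathfrak p}|\le2(\mathbf N\mathfrak p)^{1/2}$ [Bl], which proves the claim.

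Now let $f$ be $|U(\mathfrak n)|$ times the indicator function of $(\mathcal O,\operatorname{nr},1)$. It has mean $1/\mu$ and squared norm $|U(\mathfrak n)|$, and $Tf(I,N,g)=A(g)$. Apply the claim to $f-1/\mu$, and keep only the classes belonging to $I$. ∎

## 4. Length 72

### 4.1. Nebe's lattice

We use the following facts from [Ne, §2, in particular Remark 2.2 and Theorem 2.3]. The group $SL_2(25)$ acts on the Leech lattice $\Lambda$, with character twice an irreducible character of degree 12. Its commutant in $\operatorname{End}(\Lambda)$ is a maximal order $O\supset R$ of the rational quaternion algebra ramified at 5 and $\infty$. The lattice
$$\Gamma=\{v\in\Lambda^3:\ v_1\equiv v_2\equiv v_3\bmod\beta\Lambda,\ \ v_1+v_2+v_3\in\alpha\Lambda\},$$
with half the standard form, is even unimodular of minimum 8. The order $O$ has class number one and six units.

Put $e=(1,1,1)$ and $u=\frac13(2,-1,-1)$, and let $A_2=e^\perp\cap\mathbb Z^3$. For a lattice $M$ and an isometry $c$ of $M/3M$, define
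$$T(M,c)=A_2\otimes M+e\otimes M+\{u\otimes x+\tfrac13e\otimes y:\ x,y\in M,\ y\equiv cx\bmod3\}.$$
Then $T(M,1)=M^3$.

From now on let $c=\beta/\alpha\bmod3$, so that $c^2=-1$. Multiply the $A_2$-component by $\beta$ and the $e$-component by $\alpha$. This sends $u\otimes\alpha x+\frac13e\otimes\beta x$ to $(2x,0,0)$, and it maps $T(\Lambda,c)$ isometrically into $\Gamma$. Both lattices have covolume one, so $\Gamma\cong T(\Lambda,c)$. Acting separately on the two components gives the next lemma.

**Lemma 5.** *If $x,y:M\to\Lambda$ are $k$-similitudes with $y\equiv cx\pmod3$, then there is a $k$-similitude $M^3\to\Gamma$.*

### 4.2. Composite $k$

**Lemma 6.** *For every prime $p\ne5$ there are $x,y\in O$ of norm $p$ with $y\equiv cx\pmod3$.*

*Proof.* In $O/3O=M_2(\mathbb F_3)$, the units of $O$ form a Borel subgroup $H$ of $SL_2(\mathbb F_3)$, fixing a line $\ell_0$. The element $c$ fixes no line, so $SL_2(\mathbb F_3)=H\cup HcH$.

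Let $p\ne3$. Since the class number is one, the elements of norm $p$ generate $O[1/p]^\times$. By strong approximation, one of them, $x_0$, moves $\ell_0$. For a unit $\epsilon$ of order 3 we then have $x_0\epsilon x_0^{-1}\notin H$. So $x_0\epsilon x_0^{-1}\equiv h_1ch_2$ for some units $h_1,h_2$. Take $x=h_2x_0$ and $y=h_1^{-1}x_0\epsilon$.

For $p=3$, choose $x$ of norm 3 whose image modulo 3 is a line $\ell\ne\ell_0,c^{-1}\ell_0$. The group $H$ is transitive on the vectors outside $\ell_0$. So $cx\equiv hx$ for a unit $h$, and we take $y=hx$. ∎

Lemmas 5 and 6 give a $p$-similitude $\Lambda^3\to\Gamma$ for every prime $p\ne5$. For $p=5$ we construct one directly.

Identify $O/2O$ with $M_2(\mathbb F_2)$ so that $\alpha=\operatorname{diag}(0,1)$. Then $\alpha O$ and $\beta O$ consist of the elements whose first, respectively second, row vanishes. The units map onto the subgroup of order 3. The elements of norm 5 have trace zero, so they map onto the three involutions. Choose $\xi$ of norm 5 and a unit $\epsilon$ with
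$$\xi\equiv\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\epsilon\equiv\begin{pmatrix}0&1\\1&1\end{pmatrix}.$$
The trace of $\alpha\epsilon$ is odd and has absolute value at most $2\sqrt2$. Choose the sign of $\epsilon$ so that this trace is 1. Then $f=\beta+2\epsilon$ has norm 8.

Write $\xi=1+\alpha q$, and put $a=q-\epsilon$ and $b=a-\beta\xi$. Then
$$a+b=-f,\qquad N(a-b)=10,\qquad a\equiv b\equiv\bar f\equiv1\pmod{\beta O}.$$
Let $X$ be the matrix with columns $(a,b,1)$, $(b,a,1)$, $(1,1,\bar f)$. Its column sums lie in $\alpha O$, so it maps $\Lambda^3$ into $\Gamma$. Also $X^*X=10$. Thus $X$ is a 5-similitude.

If $k=pk'$ with $k'\ge2$, then $\Lambda$ has a $2k'$-frame by [Ch, GH]. Hence $\Gamma$ has a $2k$-frame.

### 4.3. A model of the Leech lattice

Let $z\in SL_2(25)$ have order 3. It is normalized by a generalized quaternion subgroup $Q$ of order 16. The characters of degree 12 vanish at $z$, so $z$ has trace zero on $\Lambda$.

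By [At], $\operatorname{Aut}(\Lambda)$ has one class of elements of order 3 and trace zero, and the normalizer of $\langle z\rangle$ in $Co_1$ is $S_3\times\mathrm{Alt}_9$.

Applying the construction of $\Gamma$ to $E$ in place of $\Lambda$ gives the classical Turyn construction of the Leech lattice, with $\operatorname{Aut}_R(E)=2.\mathrm{Alt}_7$ (no. 8 in [Ne, Table 1]). We may therefore write
$$\Lambda=T(E,c_0),$$
where $c_0$ is $\beta/\alpha$ acting on $E/3E$, and $z$ permutes the three coordinates cyclically. This identification need not respect the actions of $R$.

**Lemma 7.** *The identification can be chosen so that the action of $Q$ on the fixed lattice $e\otimes E$ lies in $\operatorname{Aut}_R(E)$.*

*Proof.* Regard $A_2\otimes E$ as $\mathbb Z[\zeta_3]\otimes E$. An isometry commuting with $z$ sends the simple roots of $E$ to unit multiples of roots. The Dynkin diagram is connected and the inner products are real, so these units agree up to sign. It follows that the normalizer of $\langle z\rangle$ in $\operatorname{Aut}(\Lambda)$ is $S_3\times G$, where $S_3$ permutes the coordinates and $G$ acts on $A_2\otimes E$ through $E$.

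We have $G/\pm1\cong\mathrm{Alt}_9$ and $G\supset2.\mathrm{Alt}_7$, so $G$ is the nonsplit double cover. As $S_3$ acts trivially on $e\otimes E$, only the projection of $Q$ to $G$ matters. This projection is injective, because the unique involution of $Q$ is $-1$.

The image of $Q$ in $\mathrm{Alt}_9$ is dihedral of order 8. Its five involutions lift to elements of order 4, so they have cycle type $2^21^5$. Its two elements of order 4 therefore have type $4\cdot2\cdot1^3$. So it has $(9+25+6)/8=5$ orbits. One orbit has size at least 4, so there are three fixed points. Hence the image is conjugate into $\mathrm{Alt}_7$. ∎

Identify $e\otimes E$ with $E$, and let $\mathcal M=\operatorname{End}_Q(E)$. This is an order in the definite quaternion algebra over $\mathbb Q(\sqrt2)$ that is unramified at all finite places. The adjoint is quaternion conjugation. By Lemma 7, $c_0\in\mathcal M/3\mathcal M$.

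Since $O$ commutes with $z$ and $Q$, restriction gives an embedding $O\to\mathcal M$, written $x\mapsto x'$. The order $\mathcal M$ is maximal at odd primes because $Q$ is a 2-group. It is maximal at 2 because it contains $O'[\sqrt2]$ and $O\otimes\mathbb Z_2=M_2(\mathbb Z_2)$. Maximal orders of this algebra have class number one, and the norm-one unit group $U$ is binary octahedral of order 48.

### 4.4. Primes $p>800$

Take $x,y\in O$ from Lemma 6. We seek $x_1,y_1\in\mathcal M$ of reduced norm $p$ such that
$$x'^{-1}x_1\equiv y'^{-1}y_1\pmod9,\qquad x'^{-1}x_1\equiv c_0\pmod3.\tag{3}$$

*These suffice.* Let $\phi_h$ act as the identity on the $A_2$-component and as $h$ on the $e$-component. If $h\equiv c_0\pmod3$, then $\phi_h$ maps $E^3=T(E,1)$ to $\Lambda$ 3-adically. Moreover, $\phi_h\bmod3$ depends only on $h\bmod9$.

The map $X=x\,\phi_{x'^{-1}x_1}$ acts as $x$ on $A_2\otimes E$ and as $x_1$ on $e\otimes E$. It is therefore also integral away from 3, and it is a $p$-similitude $E^3\to\Lambda$. The same holds for $Y=y\,\phi_{y'^{-1}y_1}$. By (3), $Y\equiv cX\pmod3$. Lemma 5 now gives a $p$-similitude $E^9\to\Gamma$.

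*They exist.* Apply Lemma 4 with $I=\mathcal M$, $\kappa=p$ and $\mathfrak n=9$. Here $\mu=720\cdot729/48=10935$ and $\sigma/\lambda\ge p/4>200$. Write $A=\sigma/\mu+\delta$, so that $\sum\delta^2\le48\lambda^2$. The number of solutions of (3) is
$$S=\sum_hA(x'h)A(y'h),$$
where $h$ runs over the 729 norm-one lifts of $c_0$ modulo 9.

Call the set of lifts of one class modulo 3 a *fibre*. Lemma 4 with $\mathfrak n=3$, together with invariance under $U$, shows that the sum of $\delta$ over a fibre has absolute value at most $\lambda$.

Let $V_1$ and $V_2$ be the sums of $\delta^2$ over the fibres of $x'c_0$ and $y'c_0$. Such sums depend only on the double coset under $U$. The classes of norm $p$ modulo 3 form a scalar multiple of $SL_2(9)$. Since $S_4<\mathrm{Alt}_6$ has subdegrees $1,6,8$, the double cosets have sizes $48$, $6\cdot48$ and $8\cdot48$.

Our two classes cannot both lie in the smallest double coset. If they did, $c'$ would be congruent to an element of $U$. Then the sublattice $T(e\otimes E,c')$ of $\Gamma$ would be isometric to $\sqrt3E^3$, which has vectors of norm 6.

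If the two classes lie in the same double coset, then $\sqrt{V_1V_2}\le\lambda^2/6$. Otherwise $V_1+6V_2\le\lambda^2$, after relabelling. In both cases $\sqrt{V_1V_2}\le\lambda^2/(2\sqrt6)$. By Cauchy–Schwarz,
$$\frac S{\lambda^2}\ge\Big(\frac{\sigma}{405\lambda}\Big)^2-\frac{2\sigma}{10935\lambda}-\frac1{2\sqrt6}.$$
The right side is increasing for $\sigma/\lambda\ge200$, and at 200 it exceeds $0.2438-0.0366-0.2042>0$. So $S>0$. This proves (B). ∎

## 5. Length 88

### 5.1. Sakamoto's lattice

Let $F=\mathbb Q(\sqrt{-23})$. Sakamoto [Sa, §§3–4] proves that $L=J\otimes_{\mathcal O_F}E$ is even unimodular of minimum 8, where:

- $J$ is a self-dual Hermitian $\mathcal O_F$-lattice of rank 11, with automorphism group $\pm PSL_2(23)$, whose rank-one sublattices all have discriminant at least 6;
- $E\cong E_8$ is the ring of integers of $F(\zeta_5)$, with a scaled trace form.

Let $\varphi=(1+\sqrt5)/2$. Then $E$ is the trace lattice of a totally positive even unimodular $\mathbb Z[\varphi]$-lattice of rank 4. By Maass [Ma] there is only one such lattice, the icosian ring $\mathbb I$. This is a maximal order over $\mathbb Q(\sqrt5)$, unramified at all finite places, with class number one and 120 units of norm one.

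A skew operator on a quaternion algebra whose square is a scalar is a left or a right multiplication. So we may assume that $\mathcal O_F\subset\mathbb I$ acts on the left. Then $L=J\otimes_{\mathcal O_F}\mathbb I$ is a right $\mathbb I$-module with a Hermitian form $H$.

Choose a dihedral subgroup $\langle t,s\rangle$ of order 22 in $PSL_2(23)$, with $t^{11}=1$. Put
$$q(v)=\sum_{m=0}^{10}H(v,t^mv)\,t^{-m}\in\mathbb I[t].$$
If $q(v)=k$, then $(a_m)\mapsto\sum t^mv\,a_m$ is a $k$-similitude $E^{11}\to L$. So it suffices to represent $k$ by $q$.

The eleventh cyclotomic polynomial is irreducible over $F$. Hence $J\otimes\mathbb Q$ is the regular representation of $\langle t\rangle$, and the fixed lattice $J^t$ has rank one. Replacing $s$ by $-s$ if necessary, assume that $s$ acts trivially on $J^t$.

**Lemma 8.** *Locally at every prime, $J$ is free over $\mathcal O_F[t]$ on a generator fixed by $s$.*

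*Proof.* Away from 11, the group ring splits as $\mathcal O_F\times\mathcal O_F[\zeta_{11}]$, and the claim follows by unramified Galois descent.

The prime 11 is inert in $F$. The operator $\nu=\sum t^m$ is 11 times the orthogonal projection onto the line of $J^t$. So $\nu J=11(J^t)^\#\subset J^t$. Since $J^t$ is not self-dual, this forces $\nu J=J^t$.

Choose $v\in J\otimes\mathbb Z_{11}$ such that $\nu v$ generates $J^t\otimes\mathbb Z_{11}$. After averaging, $v$ is fixed by $s$. The socle of $\mathbb F_{121}[t]$ is spanned by $\nu$, so $r\mapsto rv$ is injective modulo 11. Comparing ranks shows that $v$ is a free generator. ∎

Thus the fixed lattice $L^s$ is locally free of rank one over $\mathbb I[t+t^{-1}]$. On it, $q$ takes values in $\mathbb Z[\varphi][t+t^{-1}]$ and satisfies $q(vb)=q(v)\operatorname{nr}(b)$. Since $J$ is self-dual, $q$ takes unit values on local generators.

Put $\varpi=2-\zeta_{11}-\zeta_{11}^{-1}$ and $K=\mathbb Q(\sqrt5,\varpi)$. Evaluation at $1$ and $\zeta_{11}$ identifies $\mathbb Z[t+t^{-1}]$ with the pairs in $\mathbb Z\times\mathbb Z[\varpi]$ that are congruent modulo $\varpi$. Therefore
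$$L^s=\{(x_1,x_2)\in I_1\times I_2:\ x_1\equiv x_2\}.$$
Here $I_1$ is a normed ideal of $\mathbb I$, and $I_2$ is a normed ideal of the maximal order $\mathbb I[\varpi]$ over $K$. The congruence refers to a norm-preserving isomorphism $I_1/11I_1\cong I_2/\varpi I_2$. We need a congruent pair with $N(x_1)=N(x_2)=k$.

### 5.2. The constants

A finite group of quaternions over $K$ is cyclic or dicyclic of order at most 44, or has order 24, 48 or 120. So $|U_{I_2}|\le120$, and the norm-one units of $\mathbb I[\varpi]$ are those of $\mathbb I$. None of these has order 11, so $U(11)$ and $U(\varpi)$ are trivial.

The field $K$ has degree 10 and discriminant $5^511^8$. It has two primes of norm 11 and one of norm $5^5$. Every other prime has norm congruent to $\pm1$ modulo both 5 and 11, hence at least 89. These norms lie in four classes modulo 55, and each occurs at most ten times. The Euler product then gives $\zeta_K(2)<1.032$. By the functional equation,
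$$2^{-10}\zeta_K(-1)=\frac{(5^511^8)^{3/2}}{(2\pi)^{20}}\,\zeta_K(2)<59.7\cdot1.032<62.$$
Use subscripts 1 and 2 for the data of Lemma 4 attached to $(I_1,11)$ and $(I_2,\varpi)$. Then
$$\mu_1=1320^2/120=14520,\qquad\mu_2<62\cdot1320^2<1.1\cdot10^8.$$

### 5.3. Proof of (C)

Let $11\nmid k$, and take $\kappa=k$. The number of congruent pairs is $\sum_gA_1(g)A_2(g)$. We have $\sum A_1=120\sigma_1$, and Lemma 4 gives
$$\sum A_1^2\le120\,(\lambda_1^2+\sigma_1^2/\mu_1),\qquad\sum(A_2-\sigma_2/\mu_2)^2\le120\lambda_2^2.$$
By Cauchy–Schwarz, the number of pairs is positive if
$$\Big(\frac{\mu_2\lambda_2}{\sigma_2}\Big)^2\Big(\frac{\lambda_1^2}{\sigma_1^2}+\frac1{14520}\Big)<1.$$
Now $\sigma_1/\lambda_1\ge k/\tau_1$ and $\sigma_2/\lambda_2\ge k^5/\tau_2$. So it suffices that
$$k^6/(\tau_1\tau_2)\ge1.2\cdot10^8\qquad\text{and}\qquad k^5/\tau_2\ge3\cdot10^6.\tag{4}$$

The functions $\tau_1,\tau_2$ are multiplicative, and both equal $2a+1$ at $5^a$. For $p\ne5,11$, we have $\tau_1(p^a)=(a+1)^r$ and $\tau_2(p^a)=(a+1)^{rr'}$, where

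- $r=2$ if $p\equiv\pm1\pmod5$, and $r=1$ otherwise;
- $r'=5$ if $p\equiv\pm1\pmod{11}$, and $r'=1$ otherwise.

The smallest primes with $r+rr'=2,4,6,12$ are $2,19,23,89$. Hence $\tau_1\tau_2\le k^2$. Since $\tau_2\le\tau_1^5$, also $\tau_2\le k^{5/3}$. These bounds give (4) for $k\ge105$.

For $47\le k\le104$, the values are as follows.

- For $k=47$, both functions equal 2.
- For $48\le k\le59$, both are at most 10.
- For $60\le k\le104$, both are at most 18, except at $k=67,69,86,89,92$. There $(\tau_1,\tau_2)$ is $(2,32),(4,64),(4,64),(4,1024),(6,96)$.

In every case (4) holds. The tightest cases are $k=89$ and $k=48$, where the first quotient exceeds $1.21\cdot10^8$ and $1.22\cdot10^8$. This settles all $k\ge47$ prime to 11.

For $k=121$, apply Lemma 4 to $I_2$ with $\mathfrak n=1$ and $\kappa=121/\varpi^2$. Here $\sigma/\lambda\ge11^8/81>120\cdot62$, so some $x\in I_2$ has $N(x)=\kappa$. Choose $x_0\in I_1\cong\mathbb I$ of norm one. Then $(11x_0,\varpi x)$ is a congruent pair of norm 121.

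Finally, a multiple of 11 greater than 506 is either divisible by 121 or equal to $11k'$ with $k'\ge47$ prime to 11. This proves (C). ∎
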